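\documentclass[11pt,reqno]{amsproc}

\title[The inviscid limit and thin parts of the Kato layer]{The inviscid limit for the Navier-Stokes equations is decided\\ in an arbitrarily thin part of the Kato layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\HH{{\mathbb H}}
\def\DD{{\mathcal D}}
\def\EE{{\mathcal E}}
\def\eps{{\varepsilon}}
\def\ue{u^{\rm E}}
\def\UE{U^{\rm E}}
\def\psie{\psi^{\rm E}}
\def\uk{u^{\rm K}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
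\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}

\begin{document}

\begin{abstract}
We study the inviscid limit in a half space of dimension two or three, with no-slip boundary conditions. We prove that convergence to a smooth Euler flow in the energy norm is equivalent to the vanishing, in measure, of the product of the tangential and normal velocities at the heights $\nu y$, where $y$ ranges over any fixed set with a positive accumulation point. The normal velocity may replace the product. In two dimensions it is enough to control one sign of the product in an arbitrarily thin Kato layer. No bound on the velocity is assumed. For uniformly bounded flows weak convergence of the product suffices, and in two dimensions the normal velocity on a single line decides the limit.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\in\{2,3\}$ and $\HH=\{x=(x',x_d)\in\RR^d\colon x_d>0\}$. We compare solutions $u=(u',u_d)$ of the Navier-Stokes equations
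\begin{align}
\partial_t u+u\cdot\nabla u+\nabla p=\nu\Delta u,\qquad \nabla\cdot u=0,\qquad u|_{\partial\HH}=0,
\label{eq:NS}
\end{align}
with a solution of the Euler equations
\begin{align}
\partial_t \ue+\ue\cdot\nabla \ue+\nabla p^{\rm E}=0,\qquad \nabla\cdot \ue=0,\qquad \ue_d|_{\partial\HH}=0,
\label{eq:E}
\end{align}
when the initial data satisfy
\begin{align}
\lim_{\nu\to0}\|u_0-\ue_0\|_{L^2(\HH)}=0.
\label{eq:IC}
\end{align}
The dependence of $u$ on $\nu$ is left implicit, and $\nu\to 0$ may be taken along a sequence. We fix $T>0$ and assume that $\ue\in C([0,T];H^{s_0})\cap C^1([0,T];H^{s_0-1})$ for some $s_0>1+d/2$. The slip velocity $\UE$ is the trace of $(\ue)'$ on the wall. It is a function of
\[
z=(x',t)\in\Sigma:=\RR^{d-1}\times(0,T).
\]
The field $u$ is a Leray-Hopf solution. For $d=2$ it is smooth at positive times. For $d=3$ we require it to be suitable in the interior of $\HH$, in the sense of \cite{CKN82}. These assumptions are in force throughout. We ask when
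\begin{align}
\lim_{\nu\to0}\|u-\ue\|_{L^\infty(0,T;L^2(\HH))}=0.
\label{eq:VV}
\end{align}

\subsection{Known criteria for the inviscid limit}
The limit \eqref{eq:VV} is known for certain symmetric flows and, for short times, under analyticity assumptions near the wall \cite{SC98,Mae14,KVW20}. In general it is open; see the survey \cite{MM18}. Kato \cite{Kat84} proved that it is equivalent to
\[
\nu\int_0^T\!\!\int_{x_d<c\nu}|\nabla u|^2\,dx\,dt\to0,
\]
where $c>0$ is any constant. Kelliher \cite{Kel07} showed that $\nabla u$ may be replaced by the vorticity or by $u/\nu$. Following \cite{TW97}, Wang \cite{Wan01} showed that the tangential derivatives of one velocity component suffice, provided that $c\nu$ is replaced by a thickness $\delta$ with $\delta/\nu\to\infty$. Criteria in both kinds of layers are revisited in \cite{Kel23}. Conditions on the vorticity at or near the wall are found in \cite{BT07,CKV15,Kel17}, and an unconditional upper bound on the left side of \eqref{eq:VV} in \cite{VY23}.

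Our starting point is the theorem of Constantin, Elgindi, Ignatova and Vicol \cite[Theorem 1.1]{CEIV17}. It states that for $d=2$ the limit \eqref{eq:VV} holds if $u_1u_2$ is equicontinuous at the wall. This means that there is $\gamma\in L^1(\Sigma)$ such that each $\eps>0$ admits a $\rho>0$ with
\begin{align}
|u_1u_2|(x_1,x_2,t)\le\eps\,\gamma(x_1,t)\qquad\text{for } 0<x_2\le\rho \text{ and all }\nu.
\label{eq:CEIV}
\end{align}
The same paper has a version in layers much thicker than $\nu$, with a domination hypothesis. Drivas and Nguyen \cite[Theorem 4]{DN18} treated general domains and reduced the layer to thickness $\nu$, assuming equicontinuity of the full velocity. Continuity of the normal velocity alone is used in \cite{BTW19,DN18,QE22}, together with boundedness, in a strip that does not shrink with $\nu$.

To our knowledge, every criterion that involves only the product $u'u_d$, the normal velocity, or tangential derivatives needs information at heights $K\nu$ with $K$ arbitrarily large. The reason is that a corrector of thickness $K\nu$ leaves a viscous error which becomes small only as $K\to\infty$. We remove this restriction.

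\subsection{Results}
For $y>0$ we define functions on $\Sigma$ by
\[
u[y](z)=u(x',\nu y,t),\qquad \sigma[y]=\big(\UE\cdot u'[y]\big)\,u_d[y].
\]
Up to sign, $\sigma[y]$ is the Reynolds stress at height $\nu y$, taken in the direction of the Euler slip.

\begin{theorem}\label{thm:main}
Let $Y\subset(0,\infty)$ be any set with an accumulation point in $(0,\infty)$. The following are equivalent.
\begin{itemize}
\item[(i)] The inviscid limit \eqref{eq:VV} holds.
\item[(ii)] For each $y\in Y$, $\sigma[y]\to0$ locally in measure on $\Sigma$.
\item[(iii)] For each $y\in Y$, $u_d[y]\to0$ locally in measure on $\Sigma$.
\end{itemize}
If $d=2$ and $c>0$ is any constant, they are also equivalent to the following.
\begin{itemize}
\item[(iv)] For each $y$ in a dense subset of $(0,c)$, the negative part $\sigma[y]_-$ tends to $0$ locally in measure on $\Sigma$.
\end{itemize}
\end{theorem}

Condition \eqref{eq:CEIV} gives $\sigma[y]\to0$ in $L^1(\Sigma)$ for every $y$, so Theorem~\ref{thm:main} contains \cite[Theorem 1.1]{CEIV17}. The new hypothesis is also necessary. It needs no dominating function, and it may be confined to countably many heights in an arbitrarily thin strip $a\nu<x_d<b\nu$. In particular, Wang's criteria hold in Kato's layer.

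\begin{corollary}\label{cor:Wang}
Fix any $c>0$, and let $f$ be any one of
\[
\nu^{-1}|u'|\,|u_d|,\qquad \nu^{-1}|u_d|^2,\qquad \nu|\nabla'u'|^2,\qquad \nu|\nabla'u_d|^2 .
\]
Then \eqref{eq:VV} holds if and only if $\int_0^T\!\int_{x_d<c\nu}f\,dx\,dt\to0$.
\end{corollary}

\begin{remark}
The scale $\nu$ is the natural endpoint for conditions (ii)--(iv). By \eqref{eq:trace} below, $u[y]\to0$ in $L^2(\Sigma)$ for every family of solutions if $y=y(\nu)\to0$. A version of the theorem at heights $o(\nu)$ would therefore be the unconditional inviscid limit. Note also that for $d=2$ we have $\|u_2[y]\|_{L^1(\Sigma)}\le\int_0^T\!\int_{x_2<\nu y}|\partial_1u_1|$. Hence the uniform integrability of $\partial_1u_1$ at the wall implies \eqref{eq:VV} without the bound on $u_1$ that accompanies it in \cite{CEIV17}.
\end{remark}

For bounded velocity fields two further reductions are possible. First, only averages of the stress matter.

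\begin{theorem}\label{thm:weak}
Assume that $\limsup_{\nu\to0}\|u\|_{L^\infty(\{x_d<K\nu\}\times(0,T))}<\infty$ for every $K$, and let $Y$ be as in Theorem~\ref{thm:main}. Then \eqref{eq:VV} holds if and only if $\sigma[y]\to0$ in the sense of distributions on $\Sigma$, for each $y\in Y$.
\end{theorem}

Second, in the plane one height is enough.

\begin{theorem}\label{thm:line}
Let $d=2$ and assume that $|u|\le M$ in $\HH\times(0,T)$ for all $\nu$. Fix any $c$ with $0<c\le 3/(4M)$. Then \eqref{eq:VV} holds if and only if
\begin{align}
\lim_{\nu\to0}\int_0^T\!\!\int_\RR|u_2(x_1,c\nu,t)|^2\,dx_1\,dt=0.
\label{eq:line}
\end{align}
\end{theorem}

These results remain conditional. We neither prove nor disprove that uniform boundedness alone implies \eqref{eq:VV}. We also do not know whether Theorem~\ref{thm:line} holds for all $c$, or for unbounded flows.

The proof of Theorem~\ref{thm:main} rests on the following consequence of the energy inequality. After magnification by $1/\nu$ around most points of $\Sigma$, the velocity is real analytic in space, with bounds independent of $\nu$. Smallness of the stress then propagates from the heights in $Y$ to all heights $K\nu$, where a corrector can use it. Theorem~\ref{thm:line} has a different mechanism: an impermeable line close to the wall forces the wall to produce less enstrophy than the flow dissipates.

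\subsection{Organization of the paper}
Section~\ref{sec:setup} contains the energy estimate, and Section~\ref{sec:analytic} the analyticity bounds. They are combined in Section~\ref{sec:conclusion} to give Theorem~\ref{thm:main} and Corollary~\ref{cor:Wang}. Theorems~\ref{thm:weak} and~\ref{thm:line} are proved in Sections~\ref{sec:weak} and~\ref{sec:line}.

\section{Setup of the Proof of Theorem~\ref{thm:main}}\label{sec:setup}

Constants $C$ are independent of $\nu$, and may depend on $T$ and on the Euler flow. For small $\nu$, the energy inequality and \eqref{eq:IC} give
\[
\sup_t\|u(t)\|_{L^2}^2+\DD_\nu\le C,\qquad\text{where}\quad \DD_\nu=\nu\int_0^T\|\nabla u\|_{L^2}^2\,dt.
\]
The boundary condition and the Cauchy-Schwarz inequality give
\begin{align}
\|u[y]\|_{L^2(\Sigma)}^2\le y\,\DD_\nu,\qquad \int_0^T\!\!\int_{x_d<K\nu}|u|^2\,dx\,dt\le K^2\nu\,\DD_\nu.
\label{eq:trace}
\end{align}
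If \eqref{eq:VV} holds, then $2\DD_\nu\le\|u_0\|_{L^2}^2-\|u(T)\|_{L^2}^2\to0$, because the Euler flow conserves energy. By \eqref{eq:trace}, all the conditions in our results are therefore necessary. Moreover, (iii) implies (ii), since $u'[y]$ is bounded in $L^2(\Sigma)$.

For sufficiency we use Kato's corrector \cite{Kat84}, with a thickness that varies along the wall. As in \cite{CEIV17}, the main term is the one containing $u'u_d$. The use of a thinner layer where the dissipation is large is in the spirit of \cite{DC92,VY23}. Fix a smooth $\chi\colon\RR\to[0,1]$ with $\chi=1$ on $(-\infty,1/2]$ and $\chi=0$ on $[1,\infty)$. Let $g$ be the second derivative of $y\chi(y)$.

\begin{proposition}\label{prop:energy}
Let $0<\eps\le1\le K\le L$. Let $\theta\colon\overline\Sigma\to[0,1]$ be smooth, with $|\nabla_z^j\theta|\le C(L\nu)^{-j}$ for $j=1,2$. Then
\begin{align}
\|u-\ue\|_{L^\infty(0,T;L^2)}^2&\le C\Big(\|u_0-\ue_0\|_{L^2}^2+(K\nu)^{1/2}+K^2(\nu+L^{-1})+K^{-1/2}\notag\\
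&\qquad\quad+\eps+\eps^{-1/2}\|(1-\theta)\UE\|_{L^2(\Sigma)}+\sup_{0\le t\le T}|\mathcal R(t)|\Big),
\label{eq:energy}
\end{align}
where $C$ does not depend on $\eps,K,L$, and
\[
\mathcal R(t)=\int_{1/2}^1g(y)\int_{\RR^{d-1}\times(0,t)}\theta\,\sigma[Ky]\,dz\,dy.
\]
\end{proposition}

\begin{proof}
Set
\[
m=\theta\,\chi\Big(\frac{x_d}{K\nu}\Big)+(1-\theta)\,\chi\Big(\frac{x_d}{\eps\nu}\Big),\qquad \psie=\int_0^{x_d}(\ue)'(x',y,t)\,dy,
\]
and define
\[
\uk=\big(\partial_d(m\psie),\,-\nabla'\cdot(m\psie)\big)=m\ue+\big(\psie\partial_dm,\,-\psie\cdot\nabla'm\big).
\]
This field is divergence free, equals $\ue$ near the wall, and vanishes for $x_d\ge K\nu$.

The function $G(z)=\sup_{x_d}(|\ue|+|\nabla\ue|+|\partial_t\ue|)$ belongs to $L^2(\Sigma)\cap L^\infty(\Sigma)$, and its $L^2(\RR^{d-1})$ norm is bounded in time. We have
\[
|\psie|+|\nabla_z\psie|\le Cx_dG,\qquad |x_d^i\partial_d^i\nabla_z^jm|\le C(L\nu)^{-j}\quad(i+j\le2).
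\]
Also $|\partial_d^i(\psie-x_d\UE)|\le x_d^{2-i}G$ for $i\le2$, and $x_d\le L\nu$ on the support of $m$. It follows that $|\uk|\le CG$ and
\begin{align}
|\nabla_z\uk|+|\partial_d\uk_d|+\big|\partial_d(\uk)'-\UE\partial_d^2(x_dm)\big|\le C\big(1+(L\nu)^{-1}\big)\,G\,{\bf 1}_{x_d<K\nu}.
\label{eq:uk}
\end{align}
The singular factor is
\begin{align}
\partial_d^2(x_dm)=\frac{\theta}{K\nu}\,g\Big(\frac{x_d}{K\nu}\Big)+\frac{1-\theta}{\eps\nu}\,g\Big(\frac{x_d}{\eps\nu}\Big).
\label{eq:singular}
\end{align}

The field $\ue-\uk$ is an admissible test function for \eqref{eq:NS}. We combine the resulting identity with the energy inequality for $u$ and with \eqref{eq:E}. Since $\|\uk(t)\|_{L^2}\le C(K\nu)^{1/2}$ and $\nu\int_0^T\!\int|\nabla u||\nabla\ue|\le C\nu^{1/2}$, we obtain
\[
\tfrac12\|(u-\ue)(t)\|_{L^2}^2\le\tfrac12\|u_0-\ue_0\|_{L^2}^2+C\int_0^t\|u-\ue\|_{L^2}^2+C(K\nu)^{1/2}+T_1+T_2+T_3,
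\]
where
\[
T_1=\int_0^t\!\!\int_\HH u\cdot\partial_t\uk,\qquad T_2=-\nu\int_0^t\!\!\int_\HH\nabla u:\nabla\uk,\qquad T_3=\int_0^t\!\!\int_\HH(u\cdot\nabla\uk)\cdot u.
\]
By \eqref{eq:trace}, the terms estimated in \eqref{eq:uk} contribute at most $CK^2(\nu+L^{-1})$ to $T_1+T_2+T_3$. The first term of \eqref{eq:singular} contributes at most $CK^{-1/2}$ to $T_2$, and exactly $\mathcal R(t)$ to $T_3$. The second contributes at most $C\eps^{-1/2}\|(1-\theta)\UE\|_{L^2(\Sigma)}$ to $T_2$ and, by \eqref{eq:trace}, at most $C\eps$ to $T_3$. Gr\"onwall's inequality gives \eqref{eq:energy}.
\end{proof}

\section{Analyticity at the Kato scale}\label{sec:analytic}

As in \cite{VY23}, we rescale space and time by $\nu$. For $z=(x',t)\in\Sigma$ let
\[
w_z(\xi,s)=u(x'+\nu\xi',\nu\xi_d,t+\nu s),\qquad W_z=w_z(\cdot,0).
\]
Then $w_z$ solves \eqref{eq:NS} with viscosity one. Write $B_R^+=B_R\cap\HH$ and $Q_\rho=B_\rho\times(-\rho^2,0)$. In mixed norms $L^pX$ the outer variable is time. For $L\nu<t<T-L\nu$ let
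\[
D_{R,L}(z)=\int_{-L}^L\int_{B_{4R}^+}|\nabla w_z|^2\,d\xi\,ds.
\]
By Fubini's theorem,
\begin{align}
\int D_{R,L}(z)\,dz+\int_\Sigma\|\nabla W_z\|_{L^2(B_R^+)}^2\,dz\le C_{R,L}\,\DD_\nu\le C_{R,L}.
\label{eq:D}
\end{align}
This is the only uniform information we have. In particular, there is no local bound on the pressure or on the kinetic energy at a fixed time.

\subsection{Integrability in time}
Away from walls, the potential flows $a(s)\nabla h(\xi)$ with $h$ harmonic show that the dissipation controls no time integrability beyond $L^2$. The no-slip condition gives a little more.

\begin{lemma}\label{lem:Lr}
There is $r\in(2,4)$ such that $D_{R,L}(z)\le\Lambda$ implies
\[
\|w_z\|_{L^r(-L,L;L^4(B_R^+))}\le C_{R,L,\Lambda}.
\]
\end{lemma}

\begin{proof}
Let $v\in H^1(B_{4R}^+)$ be divergence free and vanish on the wall. Put
\[
[v]=\sup\Big\{\int v\cdot\varphi\colon\ \varphi\in C_c^\infty(B_{4R}^+),\ \nabla\cdot\varphi=0,\ \|\varphi\|_{C^2}\le1\Big\}.
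\]
We claim that for an absolute $\kappa\in(0,1)$,
\begin{align}
\|v\|_{L^2(B_R^+)}\le C_R\,[v]^\kappa\,\|\nabla v\|_{L^2(B_{4R}^+)}^{1-\kappa}.
\label{eq:interp}
\end{align}
We may assume that $R=1$ and $\|\nabla v\|_{L^2}=1$. By the Poincar\'e inequality we may also assume that $[v]\le1$. Extend $v$ by zero to $B_4$. For $\varphi\in C_c^\infty(B_4;\RR^d)$ and $0<h\le1$, write $\chi_h=\chi(\xi_d/h)$. Then
\begin{align*}
|\langle\Delta v,\varphi\rangle|&\le\Big|\int v\cdot\curl\big((1-\chi_h)\curl\varphi\big)\Big|+\Big|\int\chi_h\curl v\cdot\curl\varphi\Big|\\
&\le C\big(h^{-3}[v]+h^{1/2}\big)\|\varphi\|_{C^4}.
\end{align*}
Let $\zeta\in C_c^\infty(B_4)$ equal one on $B_3$. Optimizing in $h$ gives $\|\zeta\Delta v\|_{H^{-6}}\le C[v]^{1/7}$. Since $\|\zeta\Delta v\|_{H^{-1}}\le C$, interpolation gives $\|\zeta\Delta v\|_{H^{-2}}\le C[v]^{1/35}$. Hence the Newtonian potential $\tilde v$ of $\zeta\Delta v$ satisfies $\|\tilde v\|_{L^2(B_4)}\le C[v]^{1/35}$.

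The difference $v-\tilde v$ is harmonic in $B_3$, is bounded in $L^2(B_3)$, and equals $-\tilde v$ below the wall. Apply the three-ball inequality for harmonic functions with center $-e_d/2$ and radii $1/2$, $3/2$, $5/2$. This bounds $\|v-\tilde v\|_{L^2(B_1)}$ by a positive power of $[v]$, and \eqref{eq:interp} follows.

Now let $w=w_z$. For $\varphi$ as in the definition of $[\,\cdot\,]$,
\[
\frac{d}{ds}\int w\cdot\varphi=\int\big(w\otimes w:\nabla\varphi+w\cdot\Delta\varphi\big).
\]
The square of the $L^2$ norm of $w$ on $B_{4R}^+\times(-L,L)$ is at most $C_R\Lambda$. Therefore $[w(s)]\le C_{R,L,\Lambda}$ for all $|s|<L$. By \eqref{eq:interp} and the embedding $H^1\subset L^6$,
\[
\|w(s)\|_{L^4(B_R^+)}\le\|w(s)\|_{L^2(B_R^+)}^{1/4}\|w(s)\|_{L^6(B_R^+)}^{3/4}\le C_{R,L,\Lambda}\|\nabla w(s)\|_{L^2(B_{4R}^+)}^{1-\kappa/4}.
\]
The lemma follows with $r=2/(1-\kappa/4)$.
\end{proof}

\subsection{A local analyticity estimate}
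Interior analyticity in space goes back to Kahane \cite{Kah69}. We need bounds that depend only on the scale invariant norm $L^2L^\infty$. We obtain them by the method of nested domains \cite{MN57}.

\begin{lemma}\label{lem:analytic}
There are absolute constants $\eps_0,C_0>0$ with the following property. Let $w\in L^\infty(Q_1)$, with $\nabla w\in L^2(Q_1)$, be a weak solution of the Navier-Stokes equations with viscosity one. If $\|w\|_{L^2L^\infty(Q_1)}\le\eps_0$, then
\[
\|\partial_\xi^\alpha w\|_{L^2L^\infty(Q_{1/2})}\le C_0^{|\alpha|+1}|\alpha|!\qquad\text{for all }\alpha.
\]
\end{lemma}

\begin{proof}
By Serrin's interior regularity theorem \cite{Ser62}, all spatial derivatives of $w$ are bounded in $Q_{7/8}$. This is used only to know that the quantities below are finite. The vorticity $\omega=\curl w$ satisfies
\[
\partial_s\omega-\Delta\omega=\nabla\cdot F,\qquad -\Delta w=\curl\omega,
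\]
where $F$ is bilinear in $(w,\omega)$. For $1/2\le\rho\le7/8$ let
\[
N_n(\rho)=\max_{|\alpha|=n}\Big(\|\partial^\alpha\omega\|_{L^\infty L^2(Q_\rho)}+\|\partial^\alpha w\|_{L^2H^2(Q_\rho)}\Big).
\]
Apply the Caccioppoli inequality for the heat equation to $\partial^\alpha\omega$, and then the one for the Laplacian to $\nabla\partial^\alpha w$. For $\rho<\rho+h\le7/8$ this gives
\begin{align}
N_n(\rho)\le C\max_{|\alpha|=n}\Big(h^{-1}\|\partial^\alpha w\|_{L^2H^1(Q_{\rho+h})}+\|\partial^\alpha F\|_{L^2(Q_{\rho+h})}\Big).
\label{eq:cacc}
\end{align}

For $n=0$ we have, on $Q_{\rho+h}$, the bounds $\|F\|_{L^2}\le C\eps_0N_0(\rho+h)$ and $\|w\|_{L^2H^1}^2\le C\eps_0N_0(\rho+h)$. So for small $\eps_0$,
\[
N_0(\rho)\le\tfrac12N_0(\rho+h)+C\eps_0h^{-2}.
\]
Iterating along radii with geometrically decreasing gaps yields $N_0(3/4)\le C\eps_0$.

For $n\ge1$, the Leibniz rule and the embedding $H^2\subset L^\infty$ turn \eqref{eq:cacc} into
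\[
N_n(\rho)\le Ch^{-1}N_{n-1}(\rho+h)+C\sum_{k=0}^n\binom nkN_k(\rho+h)N_{n-k}(\rho+h).
\]
Let $a_n=\sup_{1/2\le\rho<3/4}(3/4-\rho)^nN_n(\rho)/n!$. Choosing $h=(3/4-\rho)/(n+1)$, we find
\[
a_n\le C_1\Big(a_{n-1}+\sum_{k=0}^na_ka_{n-k}\Big)
\]
with an absolute $C_1\ge1$. Take $\eps_0$ so small that $a_0\le1/(4C_1)$. The terms $k=0$ and $k=n$ can then be absorbed. Thus, for each $N$, the polynomial $P(\lambda)=\sum_{n=1}^Na_n\lambda^n$ satisfies
\[
P\le2C_1(\lambda a_0+\lambda P+P^2)\qquad\text{for }\lambda\ge0.
\]
This excludes the value $P=1/(4C_1)$ for $0\le\lambda\le1/(16C_1)$. Since $P(0)=0$, we have $P<1/(4C_1)$ on that interval. Hence $a_n\le(16C_1)^n$, which proves the lemma.
\end{proof}

\subsection{Most profiles are analytic}
For a compact set $V\subset\HH$, let $A_V(W)$ be the least $A$ such that $\sup_V|\partial^\alpha W|\le A^{|\alpha|+1}|\alpha|!$ for all $\alpha$. It is $+\infty$ if there is no such $A$.

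\begin{lemma}\label{lem:times}
Let $V\subset B_R^+$ be compact and $\Lambda,\eta>0$. There is $A=A(R,V,\Lambda,\eta)$ such that $D_{R,1}(z)\le\Lambda$ implies
\[
\big|\{s\in(0,1)\colon A_V(w_z(\cdot,s))>A\}\big|\le\eta.
\]
\end{lemma}

\begin{proof}
Write $w=w_z$. Let $\rho=1/N$ for a large integer $N$, and let $s_i=i\rho^2/4$ for $0\le i\le4N^2$. Call $i\ge1$ \emph{good} if, for every $\xi\in V$, the field $w$ is bounded in $(\xi,s_i)+Q_\rho$ and has $L^2L^\infty$ norm at most $\eps_0$ there. We first show that the number of bad indices is $o(N^2)$, uniformly in $z$ and $\nu$.

\emph{The case $d=2$.} Consider a smooth solution on $\overline{Q_1}$ with $\|w\|_{L^2H^1(Q_1)}\le\Lambda_1$. We repeat the derivation of \eqref{eq:cacc} for $n=0$, now integrating the transport term by parts:
\[
N_0(\rho')^2\le Ch^{-2}\Lambda_1^2+Ch^{-1}\iint_{Q_{\rho'+h}}|w|\,\omega^2,\qquad \tfrac12\le\rho'<\rho'+h\le\tfrac78.
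\]
At each time, H\"older's and the Gagliardo-Nirenberg inequalities give
\[
\int|w|\,\omega^2\le\|w\|_{L^4}\|\omega\|_{L^{8/3}}^2\le C\|w\|_{H^1}^{3/2}\|\omega\|_{L^2}\|w\|_{H^2}^{1/2}.
\]
So the double integral is at most $C\Lambda_1^{3/2}N_0(\rho'+h)^{3/2}$. Young's inequality and iteration yield $N_0(1/2)\le C(\Lambda_1+\Lambda_1^3)$. By scaling and covering, $w_z$ is therefore bounded in $L^2(-1/2,1;L^\infty(V'))$ for a fixed neighborhood $V'$ of $V$, in terms of $R,V,\Lambda$. The intervals $(s_i-\rho^2,s_i)$ have bounded overlap. Hence the number of bad indices is bounded independently of $N$.

\emph{The case $d=3$.} We use Kwon's pressure-free regularity criterion \cite[Theorem 1.4 and Lemma 2.5]{Kwo23}, with the exponents $(r,4)$. It provides $\eps_1,C>0$ such that a suitable weak solution in $Q_2$ with $\|w\|_{L^rL^4(Q_2)}\le\eps_1$ splits in $Q_{1/2}$ as $w^{(1)}+w^{(2)}$, where
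\[
|w^{(1)}|\le C,\qquad \|w^{(2)}\|_{L^qL^\infty(Q_{1/2})}\le C\|w\|_{L^qL^1(Q_2)}\quad\text{for }q=r\text{ and }q=\infty.
\]
Such a solution is thus bounded in $Q_{1/2}$. Since $r>2$, there is a fixed $a\in(0,1/2)$ such that $\|w\|_{L^2L^\infty(Q_a)}\le Ca^{1-2/r}\le\eps_0$. Put $\ell=\rho/a$. By scaling, for large $N$ the index $i$ is good whenever
\[
\int_{s_i-4\ell^2}^{s_i}\|w\|_{L^4(B_R^+)}^r\,ds\le\eps_1^r\,\ell^{2-r/4}.
\]
By Lemma~\ref{lem:Lr} and bounded overlap, at most $CN^{2-r/4}$ indices are bad.

In either case, fix $N$ so that the intervals $(s_{i-1},s_i)$ with $i$ bad have total length at most $\eta/2$. Let $I$ be the union of the other intervals. Cover $V$ by finitely many balls of radius $\rho/2$ centered in $V$, and apply Lemma~\ref{lem:analytic} after rescaling. We get
\[
\|\partial^\alpha w\|_{L^2(I;L^\infty(V))}\le C_2^{|\alpha|+1}|\alpha|!,\qquad C_2=C_2(R,V,\Lambda,\eta).
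\]
By Chebyshev's inequality, $A_V(w(\cdot,s))\le A$ for $s\in I$ outside a set of measure $\sum_\alpha(C_2/A)^{2|\alpha|+2}$. This is at most $\eta/2$ for large $A$.
\end{proof}

Let $\mathcal X=C(\HH;\RR^d)$, with the topology of locally uniform convergence in the open half space. Let $\mathcal A\subset\mathcal X$ consist of the real analytic, divergence free fields that belong to every $H^1(B_R^+)$ and vanish on the wall.

\begin{proposition}\label{prop:tight}
Let $\Gamma\subset\Sigma$ be a compact box. There is $\nu_\Gamma>0$ such that each $\eta>0$ admits a set $\mathcal K\subset\mathcal A$, compact in $\mathcal X$, with
\[
|\{z\in\Gamma\colon W_z\notin\mathcal K\}|\le\eta\qquad\text{for all }\nu\le\nu_\Gamma.
\]
\end{proposition}

\begin{proof}
Choose a compact box $\Gamma'\subset\Sigma$ and $\nu_\Gamma>0$ so that, for $\nu\le\nu_\Gamma$, the function $D_{R,1}$ is defined on $\Gamma'$ and $\Gamma-(0,\nu s)\subset\Gamma'$ for $0<s<1$. Exhaust $\HH$ by compact sets $V_j\subset B_j^+$. Since $W_{z+(0,\nu s)}=w_z(\cdot,s)$, Fubini's theorem gives
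\[
|\{z\in\Gamma\colon A_{V_j}(W_z)>A\}|\le\int_{\Gamma'}\big|\{s\in(0,1)\colon A_{V_j}(w_z(\cdot,s))>A\}\big|\,dz.
\]
By \eqref{eq:D} and Lemma~\ref{lem:times}, the right side tends to zero as $A\to\infty$, uniformly in $\nu$. Using \eqref{eq:D} once more, we find numbers $A_j$ such that
\[
A_{V_j}(W_z)\le A_j,\qquad \|\nabla W_z\|_{L^2(B_j^+)}\le A_j
\]
for $z\in\Gamma$ outside a set of measure $2^{-j}\eta$. Let $\mathcal K$ be the set of $W\in\mathcal A$ that obey these bounds for all $j\ge1$. It is compact by the Arzel\`a-Ascoli theorem and weak compactness in $H^1$.
\end{proof}

\section{Conclusion of the Proof of Theorem~\ref{thm:main}}\label{sec:conclusion}

We show that each of (ii) and (iv) implies
\begin{align}
\sigma[y]\to0\quad\text{locally in measure on }\Sigma,\quad\text{for every }y>0,
\label{eq:all}
\end{align}
and then that \eqref{eq:all} implies \eqref{eq:VV}.

\subsection{Continuation to all heights}
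Fix a compact box $\Gamma\subset\Sigma$. Let $\mu_\nu$ be the image of Lebesgue measure on $\Gamma$ under the map $z\mapsto(z,W_z)\in\Gamma\times\mathcal X$. By Proposition~\ref{prop:tight} and Prokhorov's theorem, every sequence $\nu\to0$ has a subsequence along which $\mu_\nu$ converges weakly to a measure $\mu$ carried by $\Gamma\times\mathcal A$. For each $y>0$ the function
\[
S_y(z,W)=\big(\UE(z)\cdot W'(0,y)\big)\,W_d(0,y)
\]
is continuous on $\Gamma\times\mathcal X$, and $S_y(z,W_z)=\sigma[y](z)$. Hence, along the subsequence,
\begin{align}
\int_\Gamma\min\{1,|\sigma[y]|\}\,dz\to\int\min\{1,|S_y|\}\,d\mu,
\label{eq:limit}
\end{align}
and likewise for the negative parts. To prove \eqref{eq:all}, it suffices to show that every such $\mu$ satisfies $S_y=0$ almost everywhere, for each $y>0$.

Assume (ii). We may take $Y$ countable. By \eqref{eq:limit}, for $\mu$-almost every $(z,W)$ the function $y\mapsto S_y(z,W)$ vanishes on $Y$. This function is real analytic on $(0,\infty)$, so it vanishes identically. This proves \eqref{eq:all}.

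\subsection{The one-sided condition}
Let $d=2$ and assume (iv). The measure $\mu$ is invariant under $(z,W)\mapsto(z,W(\cdot+ae_1))$ for every $a\in\RR$. Indeed, $W_z(\cdot+ae_1)=W_{z+(\nu a,0)}$, and the shift by $\nu a$ is negligible against test functions $f_1(z)f_2(W)$ with $f_1$ continuous and compactly supported inside $\Gamma$.

Apply this with rational $a$, and use (iv) at a countable dense set of heights. By continuity, $\mu$-almost everywhere,
\[
\UE(z)\,W_1W_2\ge0\qquad\text{in the strip }\RR\times(0,c).
\]
Write $W=(\partial_2\psi,-\partial_1\psi)$ with $\psi=0$ on the wall. Then $\psi\in H^2(B_R^+)$ for every $R$, so $\psi$ is continuous up to the wall. For $0<b<c$ define
\[
m(a,b)=\max_{0\le y\le b}|\psi(a,y)|.
\]

We claim that $m(\cdot,b)$ is non-increasing if $W_1W_2\ge0$ in the strip. Suppose instead that $a<a'$ and $m(a,b)<m(a',b)$. By Sard's theorem there is a regular value $\lambda$ of $\psi$, with $|\lambda|>m(a,b)$, that is attained at a point $(a',y)$ with $0<y<b$. On the level curve through this point $W$ is tangent and does not vanish. Since $W_1W_2\ge0$, we can follow the curve in a direction in which both coordinates are non-increasing. Their sum then decreases at least at unit speed in arclength. The curve stays away from the segment $[a,a']\times\{0\}$, where $\psi=0$. It must therefore reach the line $\xi_1=a$ at a height below $b$. This contradicts $|\lambda|>m(a,b)$, and proves the claim. By reflection, $m(\cdot,b)$ is non-decreasing if $W_1W_2\le0$.

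Consequently, for $a<a'$ the bounded function
\[
\sgn\UE(z)\,\big(\arctan m(a,b)-\arctan m(a',b)\big)
\]
is non-negative $\mu$-almost everywhere. By invariance its integral is zero. Take $a,a',b$ rational and use continuity. We find that almost everywhere on $\{\UE\ne0\}$, the function $m(a,b)=m(b)$ does not depend on $a$.

If $m\equiv0$, then $W$ vanishes in the strip, and hence everywhere. Otherwise, for each $0<\lambda<\sup m$, let $b_\lambda\in(0,c)$ be the first height at which $m=\lambda$. Then $|\psi(a,b_\lambda)|=\lambda$ for all $a$, so $W_2=0$ on the line $\xi_2=b_\lambda$. There are uncountably many such heights, and analyticity gives $W_2\equiv0$. In all cases $S_y=0$ for every $y$, and \eqref{eq:all} follows.

\subsection{Proof of Theorem~\ref{thm:main}}
Assume \eqref{eq:all}. Fix $\eps,K,L$ as in Proposition~\ref{prop:energy}, a compact box $\Gamma\subset\Sigma$, and $\Lambda>0$. Let $\zeta_h$ denote a standard mollifier on $\RR^d$, supported in the ball of radius $h$. For small $\nu$ set
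\[
\Gamma_\nu=\{z\in\Gamma\colon D_{2L,L}(z)\le\Lambda\},\qquad\theta=\zeta_{L\nu}*{\bf 1}_{\Gamma_\nu}.
\]
This $\theta$ is admissible, and is supported in a fixed compact subset of $\Sigma$. By \eqref{eq:D}, $|\Gamma\setminus\Gamma_\nu|\le C_L/\Lambda$. Thus $\limsup_{\nu\to0}\|\theta-{\bf 1}_\Gamma\|_{L^1}\le C_L/\Lambda$, and
\[
\limsup_{\nu\to0}\|(1-\theta)\UE\|_{L^2(\Sigma)}\le\|\UE\|_{L^2(\Sigma\setminus\Gamma)}+C_L\Lambda^{-1/2}.
\]
On the other hand, Lemma~\ref{lem:Lr} gives
\[
\int_0^K\!\!\int_\Sigma\theta\,|u[y]|^r\,dz\,dy=\int_{\Gamma_\nu}\iint\zeta_L(\xi',s)\,{\bf 1}_{\xi_d<K}\,|w_z|^r\,d\xi\,ds\,dz\le C_{L,\Lambda}|\Gamma|.
\]
So $\theta\sigma$ is bounded in $L^{r/2}(\Sigma\times(0,K))$, with $r/2>1$. It tends to zero in measure by \eqref{eq:all}, and hence in $L^1$. Therefore $\sup_t|\mathcal R(t)|\to0$.

In \eqref{eq:energy} we now let, in this order, $\nu\to0$, $\Lambda\to\infty$, $\Gamma\uparrow\Sigma$, $\eps\to0$, $L\to\infty$, and $K\to\infty$. This yields \eqref{eq:VV}.\qed

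\subsection{Proof of Corollary~\ref{cor:Wang}}
For the first two choices of $f$, the hypothesis implies $\int_0^c\|\sigma[y]\|_{L^1(\Sigma)}dy\to0$ or $\int_0^c\|u_d[y]\|_{L^2(\Sigma)}^2dy\to0$. Every sequence $\nu\to0$ then has a subsequence along which (ii) or (iii) holds with a set $Y$ of full measure in $(0,c)$. So \eqref{eq:VV} follows from Theorem~\ref{thm:main}.

The other two choices reduce to the second. By incompressibility,
\[
\|u_d[y]\|_{L^2(\Sigma)}^2\le\nu y\int_0^T\!\!\int_{x_d<\nu y}|\nabla'\cdot u'|^2,
\]
which settles the third. For the fourth, split $u_d$ into tangential frequencies below and above $\kappa/\nu$. Incompressibility and \eqref{eq:trace} control the low frequencies, and we get
\[
\int_0^c\|u_d[y]\|_{L^2(\Sigma)}^2\,dy\le C\kappa^2c^4+\kappa^{-2}\,\nu\int_0^T\!\!\int_{x_d<c\nu}|\nabla'u_d|^2.
\]
Let $\nu\to0$ and then $\kappa\to0$.\qed

\section{Proof of Theorem~\ref{thm:weak}}\label{sec:weak}

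Fix $\varphi\in C_c^\infty(\Sigma)$ and a compact interval $[a,b]\subset(0,\infty)$. For small $\nu$ we have $|u|\le M$ in $\{x_d<2b\nu\}$, for some $M$. Choose $\rho\le\min\{a/2,1,\eps_0/M\}$. Lemma~\ref{lem:analytic} then applies to $w_z$ in $(ye_d,0)+Q_\rho$, for all $y\in[a,b]$ and all $z$ near $\supp\varphi$. We square the resulting bounds and integrate in $z$. Since $w_z(ye_d,s)=u[y](z+(0,\nu s))$, this gives
\[
\|\partial_y^nu[y]\|_{L^2(\supp\varphi)}\le C^{n+1}n!\qquad(a\le y\le b,\ n\ge0),
\]
with $C$ independent of $\nu$. By the Leibniz rule, the functions $f_\nu(y)=\int_\Sigma\varphi\,\sigma[y]\,dz$ satisfy bounds of the same form. Every sequence of them thus has a subsequence that converges locally uniformly on $(0,\infty)$ to a real analytic function. The limit vanishes on $Y$, and so it is zero. Hence $f_\nu\to0$ locally uniformly.

Fix $K$. By boundedness and \eqref{eq:trace}, the products $u'[y]\,u_d[y]$ are bounded in $L^2(\Sigma)$, uniformly for $y\le K$ and small $\nu$. The functions ${\bf 1}_{(0,t)}\UE$, $0\le t\le T$, form a compact subset of $L^2(\Sigma)$. They can therefore be approximated to any accuracy by finitely many functions $\varphi\,\UE$. It follows that $\sup_t|\mathcal R(t)|\to0$ for the choice $\theta\equiv1$. In \eqref{eq:energy} let $\nu\to0$, $\eps\to0$, $L\to\infty$, and finally $K\to\infty$.\qed

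\section{Proof of Theorem~\ref{thm:line}}\label{sec:line}

\subsection{The enstrophy balance}
We rescale so that the line in \eqref{eq:line} has height one. The field
\[
w(\xi,s)=c\,u(c\nu\xi,c^2\nu s)
\]
solves \eqref{eq:NS} with viscosity one, and $|w|\le cM\le3/4$. Fix $\theta\in C_c^\infty(0,T)$ with $0\le\theta\le1$, and regard it as a function of $s=t/(c^2\nu)$. Then $|\partial_s\theta|\le C\nu$. In this section constants may depend on $c$ and $\theta$. Let
\[
v=\theta w,\qquad \Omega=\partial_1v_2-\partial_2v_1,\qquad \tn{f}=\nu\|f\|_{L^2(\HH\times\RR)},
\]
where $v$ is extended by zero in time. The energy inequality gives $\tn{\nabla w}\le C$ and $\tn{w\,\partial_s\theta}\le C\nu^{1/2}$.

The field $v$ solves the Stokes system with the force $f=-w\cdot\nabla v+w\,\partial_s\theta$, and $\tn f\le C$. The $L^2$ maximal regularity estimate in the half plane is scale invariant, so its constant does not depend on the length of the time interval. Thus
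\begin{align}
\tn{\partial_sv}+\tn{\nabla^2v}\le C.
\label{eq:maxreg}
\end{align}
For fixed $\nu$ we also have $f\in L^2H_0^1$, since $w$ is bounded, vanishes on the wall, and is in $L^2H^2$ at positive times. Put $X=\tn{\nabla\Omega}\le C$. Our aim is to prove that $X\to0$. We have
\begin{align}
\partial_s\Omega-\Delta\Omega=F:=\curl f=-w\cdot\nabla\Omega+\partial_s\theta\,\curl w,\qquad \tn F\le\tfrac34X+C\nu.
\label{eq:F}
\end{align}

Let a hat denote $\nu$ times the unitary Fourier transform in $(\xi_1,s)$, with dual variables $(k,\lambda)$. We write $y=\xi_2$. From now on primes are $y$-derivatives and $\|\cdot\|$ is the norm of $L^2(0,\infty)$. Let $\Psi(y)=\int_0^y\hat v_1$, so that $\hat v_2=-ik\Psi$. For almost every $(k,\lambda)$ we have $\Psi,\hat\Omega\in H^2(0,\infty)$ and
\begin{align}
(i\lambda+k^2)\hat\Omega-\hat\Omega''=\hat F,\qquad \hat\Omega=k^2\Psi-\Psi'',\qquad\Psi(0)=\Psi'(0)=0.
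\label{eq:ODE}
\end{align}
Define the dissipation and the wall production of enstrophy by
\[
\EE=\|\hat\Omega'\|^2+k^2\|\hat\Omega\|^2,\qquad P=-\Re\big(\hat\Omega'(0)\overline{\hat\Omega(0)}\big).
\]
Multiply the first equation in \eqref{eq:ODE} by $\overline{\hat\Omega}$, take real parts, and integrate in $y,k,\lambda$. Since $\iint(w\cdot\nabla\Omega)\,\Omega=0$, we get
\begin{align}
X^2=\iint\EE\,dk\,d\lambda\le\iint P\,dk\,d\lambda+C\nu.
\label{eq:balance}
\end{align}

\subsection{Bound for the low frequencies}
By \eqref{eq:ODE}, $\int_0^\infty e^{-|k|y}\hat\Omega\,dy=0$. Testing the vorticity equation with $e^{-|k|y}$ therefore gives the boundary condition used in \cite{And89,Mae14}:
\[
\hat\Omega'(0)+|k|\hat\Omega(0)=\int_0^\infty e^{-|k|y}\big(ik\hat f_2-|k|\hat f_1\big)\,dy.
\]
Here we used $\hat f_1(0)=0$. Hence $P\le|k|\,|\hat\Omega(0)|^2+|k|^{1/2}|\hat\Omega(0)|\,\|\hat f\|$. Since $\iint|\hat\Omega(0)|^2\le2\tn\Omega X\le C$, we obtain
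\begin{align}
\iint_{|k|<\kappa}P\,dk\,d\lambda\le C\kappa^{1/2}\qquad\text{for }0<\kappa\le1.
\label{eq:low}
\end{align}

\subsection{Bound for the remaining frequencies}
On $[0,1]$ let $\phi(y)=\sinh(k(1-y))/\sinh k$, and let $\|\phi\|$ be its $L^2(0,1)$ norm. Direct computation gives $\int_0^1(\phi'^2+k^2\phi^2)=k\coth k$ and
\begin{align}
\|\phi\|^2\,k\coth k=\frac12+\frac{1-k\coth k}{2\sinh^2k}\le\frac12,\qquad\|\phi\|^2\le\frac13.
\label{eq:phi}
\end{align}
The last bound holds because $\phi\le1-y$ by convexity. Two integrations by parts show that
\[
J:=\int_0^1\phi\,\hat\Omega\,dy=-\frac{k}{\sinh k}\,\Psi(1).
\]
This is the moment of the vorticity that \eqref{eq:line} makes small. We use it twice.

First, testing \eqref{eq:ODE} with $\phi$ on $(0,1)$ gives
\begin{align}
|\hat\Omega'(0)|\le|\lambda|\,|J|+(k\coth k)^{1/2}\EE^{1/2}+\|\phi\|\,\|\hat F\|.
\label{eq:flux}
\end{align}
Second, let $\beta=(\int_0^1\phi)^{-1}=k\coth(k/2)$ and $a(y)=\beta\int_y^1\phi$. Then $a(0)=1$, $a(1)=0$, and
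\[
0\le\frac{a(y)}{\phi(y)}=\frac{\tanh(k(1-y)/2)}{\tanh(k/2)}\le1.
\]
Integration by parts gives $\hat\Omega(0)=\beta J-\int_0^1a\,\hat\Omega'$, so
\begin{align}
|\hat\Omega(0)|\le\beta|J|+\|\phi\|\,\EE^{1/2}.
\label{eq:value}
\end{align}
The factor $k/\sinh k$ decays exponentially, so $\beta|J|(1+k\coth k)^{1/2}\le C|\Psi(1)|$. Combining \eqref{eq:phi}--\eqref{eq:value}, we arrive at
\begin{align}
P\le\frac1{\sqrt2}\,\EE+\frac13\,\EE^{1/2}\|\hat F\|+C|\Psi(1)|\big(\EE^{1/2}+\|\hat F\|\big)+|\lambda|\,|\Psi(1)|\,|\hat\Omega(0)|.
\label{eq:P}
\end{align}

To treat the last term, let $Z=|\lambda|\,\|\hat v\|+\|\hat v''\|$. By \eqref{eq:maxreg}, $\iint Z^2\le C$. We have $|\lambda|\,|\Psi(1)|\le Z$ and
\[
|\hat\Omega(0)|=|\hat v_1'(0)|\le C\|\hat v\|^{1/4}\|\hat v''\|^{3/4}\le C|\lambda|^{-1/4}Z.
\]
So the last term in \eqref{eq:P} is at most $CZ^{7/4}|\Psi(1)|^{1/4}$. Finally, $\hat v_2=-ik\Psi$ gives
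\[
\iint_{|k|\ge\kappa}|\Psi(1)|^2\,dk\,d\lambda\le\frac{\delta^2}{\kappa^2},\qquad\text{where}\quad\delta=c^{-1/2}\|u_2[c]\|_{L^2(\Sigma)}.
\]

\subsection{Conclusion}
Integrate \eqref{eq:P} over $|k|\ge\kappa$. With H\"older's inequality, \eqref{eq:F}, \eqref{eq:balance} and \eqref{eq:low}, this gives
\[
X^2\le\Big(\frac1{\sqrt2}+\frac14\Big)X^2+C\Big(\nu+\kappa^{1/2}+\frac\delta\kappa+\Big(\frac\delta\kappa\Big)^{1/4}\Big).
\]
The coefficient of $X^2$ on the right is less than one, and $\delta\to0$ by \eqref{eq:line}. Letting $\nu\to0$ and then $\kappa\to0$, we find $X\to0$.

Since $v$ vanishes on the wall, $\tn{\nabla^2v}=\tn{\Delta v}=X$. The trace inequality then gives, for every $y>0$,
\[
\nu^2\iint|\partial_2v(\xi_1,y,s)|^2\,d\xi_1\,ds\le2\tn{\nabla v}\,X\le CX.
\]
Integrating from the wall and undoing the scaling, we get $\|\theta\,u[y]\|_{L^2(\Sigma)}\le CyX^{1/2}\to0$. As $\theta$ is arbitrary, condition (iii) of Theorem~\ref{thm:main} holds, and \eqref{eq:VV} follows.\qed

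\end{document}
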